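# A short proof of the asymptotic Chvátal–Erdős condition for pancyclicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Draganić, Munhá Correia and Sudakov proved that every sufficiently large graph whose connectivity is at least $1+\varepsilon$ times its independence number is pancyclic. We prove this theorem in three short lemmas, quoting only the theorems of Menger, Ramsey, and Chvátal and Erdős.

## 1. Introduction

A graph on $n$ vertices is *pancyclic* if it has a cycle of every length from $3$ to $n$. Write $\kappa$ for the connectivity and $\alpha$ for the independence number. Chvátal and Erdős [2] showed that $\kappa\ge\alpha$ forces a Hamilton cycle, and Jackson and Ordaz [7] conjectured that $\kappa>\alpha$ forces pancyclicity. Keevash and Sudakov [9] proved that $\kappa\ge600\alpha$ suffices. Draganić, Munhá Correia and Sudakov then proved the conjecture asymptotically.

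**Theorem** ([3, Theorem 1.1]). *For every $\varepsilon>0$ there is an $n_0$ such that every graph $G$ on $n\ge n_0$ vertices with $\kappa(G)\ge(1+\varepsilon)\alpha(G)$ is pancyclic.*

Stronger statements are now known. Letzter [10] proved that $\kappa>\alpha$ suffices for large $n$. Liu, Yang and Zeng [11] have announced that, for large $n$, so does $\kappa\ge\alpha$ together with a triangle. (I have seen only the abstract of [11].) This note gives a simpler proof of the Theorem as stated. It does not reprove these stronger results, or the error term $\alpha^{-c}$ mentioned in the closing remarks of [3].

**Earlier proofs.** The proof in [3] treats three ranges of cycle lengths, two of which split further according to how $n$ compares with $\alpha^2$. Besides its own lemmas, it imports five results:

- Erdős's theorem on pancyclicity of Hamiltonian graphs [5];
- the cycle-complete Ramsey bound of Erdős, Faudree, Rousseau and Schelp [6];
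- the exact cycle-complete Ramsey theorem of Keevash, Long and Skokan [8];
- the Bondy–Simonovits theorem on even cycles [1];
- a path-shortening lemma from [4], which rests on the Gallai–Milgram theorem.

Letzter's longer proof uses the last four of these, and also the main theorem of [4].

**What is new.** Our proof uses none of these five results and never compares $n$ with $\alpha^2$. Two new arguments make this possible.

1. Lemma 1 shows directly that $\kappa\ge\alpha+25\ell$ forces a cycle of length $\ell$, in graphs of any order. It replaces [1], [6], [8] and the random partition lemma of [3].
2. Lemma 2 shortens a long path by one application of Ramsey's theorem. It replaces both shortening lemmas used in [3], and its simplest case replaces the appeal to [5].

**What is borrowed.** The plan of combining a path of adjustable length with a path whose length changes in small steps comes from [9] and [3]. Chains of triangles and the argument for $4$-cycles come from [3], and the construction in Lemma 1 extends the one used there for $5$-cycles. Rerouting along two crossing chords is classical and is also used in [3]. The second case of Lemma 3 is a streamlined form of [3, Lemma 2.10] and uses the exchange argument of [2]. All of these are proved below.

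## 2. Tools

The *length* of a path $P$ is its number of edges, and $|P|$ is its number of vertices. Every vertex has degree at least $\kappa$, and deleting $s$ vertices lowers the connectivity by at most $s$. We quote three classical theorems.

- **Menger.** If $X\subseteq V(G)$ and $v\notin X$, there are $\min(\kappa,|X|)$ paths from $v$ to $X$ that are disjoint apart from $v$ and meet $X$ only in their last vertices.
- **Ramsey.** For all $s,t$ there is a number $R(s,t)$ such that every graph on at least $R(s,t)$ vertices has a clique of size $s$ or an independent set of size $t$.
- **Chvátal–Erdős** [2]. Let $G$ have at least three vertices. If $\kappa\ge\alpha$, then $G$ has a Hamilton cycle. If $\kappa>\alpha$, then any two vertices are the ends of a Hamilton path.

Two sets of vertices *touch* if they intersect or are joined by an edge. A union of independent sets, no two of which touch, is independent. This gives the principle behind all three lemmas.

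> **(A)** If each of $m$ sets contains an independent set of size greater than $\alpha/m$, then two of the sets touch.

Taking alternate vertices of induced paths gives a special case.

> **(B)** If $mb>2\alpha$, then among any $m$ induced paths with $b$ vertices each, two touch.

A *$t$-spring* is a path of length $2t$ whose ends are joined, within its vertex set, by paths of all lengths $t,t+1,\dots,2t$. One example is a *chain of $t$ triangles*: a path $v_0v_1\dots v_{2t}$ for which $v_0v_2,v_2v_4,\dots,v_{2t-2}v_{2t}$ are also edges. Another is a path of length $2t$ whose first vertex is adjacent to all the others.

## 3. Short cycles

**Lemma 1.** *Let $\ell\ge3$ and $\kappa(G)\ge\alpha(G)+25\ell$. Then $G$ has a cycle of length $\ell$. If $\ell\ge5$ and $t=\lceil(\ell-2)/4\rceil$, then $G$ also has a cycle of length between $\ell$ and $\ell+2t$ with a $t$-spring as a subpath.*

**Proof.** Every neighbourhood has more than $\alpha$ vertices and so spans an edge. This settles $\ell=3$.

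Suppose that $\ell=4$ and there is no $4$-cycle. The ends of an edge $xy$ then have at most one common neighbour. So the disjoint sets $N(x)\setminus N[y]$ and $N(y)\setminus N[x]$ have more than $\alpha$ vertices each. Each induces a graph of maximum degree at most $1$, and hence contains an independent set of size greater than $\alpha/2$. By (A) an edge joins the two sets, which gives a $4$-cycle after all.

Now let $\ell\ge5$. Put $q=\ell-2$ and $D=q-2t$. Then $D\ge q/5$: for $q=3,4$ we have $D=1,2$, and for $q\ge5$ we have $D\ge(q-3)/2\ge q/5$.

If some neighbourhood $N(v)$ contains a path $p_1\dots p_{q+1}$, then $vp_1\dots p_{q+1}v$ is an $\ell$-cycle containing the $t$-spring $vp_1\dots p_{2t}$, and we are done. So assume there is no such path. Then every nonempty subgraph of a neighbourhood has a vertex of degree less than $q$, namely an end of a longest path. Hence neighbourhoods are $q$-colourable, and

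$$\text{any $\alpha$ vertices with a common neighbour include an independent set of size at least }\alpha/q. \tag{1}$$

Greedily build $41$ chains of $t$ triangles that start at a common vertex and are otherwise disjoint. Their union $S$ will have $82t+1\le25\ell$ vertices. So at every step the current end has more than $\alpha$ unused neighbours, and an edge among these supplies the next triangle.

Let $x_1,\dots,x_{41}$ be the far ends of the chains, let $H=G-S$, and let $X_i=N(x_i)\setminus S$. Then $H$ is connected and has minimum degree at least $\alpha$, and $|X_i|\ge\alpha$ for each $i$.

*Claim. For some $i\ne j$, the distance $d\ge0$ between $X_i$ and $X_j$ in $H$ is at most $D$.*

Suppose not. Put $\rho=\lfloor(D-1)/2\rfloor$, and let $B_i$ be the set of vertices within distance $\rho$ of $X_i$ in $H$. Since $2\rho+1\le D$, no two of the sets $B_i$ touch.

Fix $i$. Along a shortest path in $H$ from $X_i$ to another $X_j$, choose vertices $w_k$ at distance $4k-1$ from $X_i$, for $1\le k\le\lfloor\rho/4\rfloor$. The sets
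$$X_i,\quad N_H(w_1),\quad N_H(w_2),\quad\dots$$
lie at distances in $\{0\},\{2,3,4\},\{6,7,8\},\dots$ from $X_i$, respectively. So they are contained in $B_i$, and no two of them touch. Their number is
$$\lfloor\rho/4\rfloor+1\ \ge\ (\rho+1)/4\ \ge\ D/8\ \ge\ q/40.$$
Applying (1) to each, we find an independent set of size at least $\alpha/40$ in $B_i$. As there are $41$ sets $B_i$, this contradicts (A) and proves the claim.

By the claim, there is an $x_i$–$x_j$ path of length $d+2$ with interior in $H$. The two chains ending at $x_i$ and $x_j$ provide $x_i$–$x_j$ paths inside $S$ of every length from $2t$ to $4t$. Since $2t\le q-d\le4t$, we can use length $q-d$ and obtain an $\ell$-cycle. Using both chains in full gives a cycle that contains a $t$-spring and has length $4t+d+2\in[\ell,\ell+2t]$. ∎

## 4. Changing the length of a path

In this section $b$ and $m$ are positive integers with $mb>2\alpha(G)$, and $R=R(m,m)$.

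**Lemma 2.** *If $P$ is an $x$–$y$ path with $|P|\ge3bR$, then there is an $x$–$y$ path $P'$ with $|P|-4b<|P'|<|P|$. If $b=1$, we can take $|P'|=|P|-2$.*

**Proof.** Choose $R$ disjoint subpaths $A_iz_iB_i$ in order along $P$, where $A_i$ and $B_i$ have $b$ vertices each and $z_i$ is a single vertex. If some $A_i$ or $B_i$ has a chord, shorten $P$ along it. This cannot happen when $b=1$.

Otherwise all the $A_i$ and $B_i$ are induced paths. By (B), any $m$ of the $A_i$ include two that touch. So by Ramsey's theorem some $m$ of the $A_i$ touch pairwise. By (B) again, two of the corresponding $B_i$ touch. Thus for some $i<j$ there is an edge $u_iu_j$ from $A_i$ to $A_j$ and an edge $w_iw_j$ from $B_i$ to $B_j$.

Follow $P$ from $x$ to $u_i$, cross to $u_j$, follow $P$ backwards to $w_i$, cross to $w_j$, and follow $P$ to $y$. This path omits exactly the vertices of $P$ strictly between $u_i$ and $w_i$ or strictly between $u_j$ and $w_j$. There are at least $2$ and at most $4b-2$ of them. ∎

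**Lemma 3.** *Suppose also that $b\ge3mR$ and $\kappa(G)\ge\alpha(G)+2b$. If $P$ is an $x$–$y$ path with $4b\le|P|<|V(G)|$, then there is an $x$–$y$ path $P'$ with $|P|<|P'|\le|P|+4b$.*

**Proof.** *Case 1: $|P|\ge3bR$.* By the Chvátal–Erdős theorem there is an $x$–$y$ path longer than $P$. Let $P'$ be a shortest one. Lemma 2 shortens $P'$ by fewer than $4b$ vertices, and by minimality the result is no longer than $P$. Hence $|P'|<|P|+4b$.

*Case 2: $|P|<3bR$.* Take a vertex $v\notin V(P)$ and the $\min(\kappa,|P|)$ paths from $v$ to $V(P)$ given by Menger's theorem. Call these paths *legs*, and their ends on $P$ *feet*. By shortcutting, we may assume that each leg is an induced path. A leg is *short* if its length is at most $2b$, and *long* otherwise. For $u\ne y$ on $P$, let $u^+$ be the next vertex towards $y$.

Suppose that two short legs have feet $u,w\ne y$, with $u$ before $w$, and that $u^+w^+$ is an edge. Follow $P$ from $x$ to $u$, take the two legs to $w$, follow $P$ backwards to $u^+$, cross to $w^+$, and follow $P$ to $y$. (This is also valid when $w=u^+$.) The new path contains $V(P)$ and between $1$ and $4b-1$ further vertices, as required.

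So we may assume that the vertices $u^+$, where $u\ne y$ is the foot of a short leg, form an independent set. This set lies in the path $P-x$, so its size is at most $\min(\alpha,|P|/2)$. The number of long legs is therefore at least
$$\min(\kappa,|P|)-\min(\alpha,|P|/2)-1\ \ge\ \min(\kappa-\alpha,|P|/2)-1\ \ge\ 2b-1\ \ge\ 3mR.$$
Split $P$ into at most $3R$ subpaths with at most $b$ vertices each. One of them contains the feet of $m$ long legs. On each of these legs, take the vertices at distance $b,\dots,2b-1$ from the foot, measured along the leg. They form $m$ disjoint induced paths with $b$ vertices each, so by (B) an edge joins two of them.

This edge and the two legs give a path between two feet, with interior outside $P$ and length between $2b+1$ and $4b-1$. The subpath of $P$ between these feet has length less than $b$. Replacing it by the new path gives $P'$. ∎

## 5. Proof of the Theorem

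Fix an integer $m>2000/\varepsilon$ and put $R=R(m,m)$. These numbers depend only on $\varepsilon$. Let $G$ have $n$ vertices and satisfy $\kappa\ge(1+\varepsilon)\alpha$. Put $b=\lfloor\varepsilon\alpha/500\rfloor$.

**Large $\alpha$.** Suppose that $b\ge3mR$. Then $b\ge\varepsilon\alpha/1000$, so $mb>2\alpha$. Put $r=4b$, so that $\kappa\ge\alpha+125r$. Lemma 1 gives cycles of all lengths from $3$ to $5r$.

Lemma 1 with $\ell=4r$ also gives a cycle made of an $r$-spring $Q$, with ends $x$ and $y$, and an $x$–$y$ path of length $p_0\in[2r,4r]$. Delete the $2r-1$ interior vertices of $Q$ to obtain $G'$. Then $\alpha(G')\le\alpha$ and $\kappa(G')\ge\alpha+2b$. Apply Lemma 3 in $G'$ repeatedly, until the path is spanning. This yields $x$–$y$ paths in $G'$ of lengths
$$p_0<p_1<\dots<p_s=n-2r,\qquad\text{with } p_{i+1}-p_i\le r.$$
Closing the $i$th path through the spring gives cycles of all lengths in $[p_i+r,\,p_i+2r]$. These intervals cover $[5r,n]$, so $G$ is pancyclic.

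**Bounded $\alpha$.** Suppose that $b<3mR$, so that $\alpha<1500mR/\varepsilon$. Put $M=\lceil3000mR/\varepsilon\rceil$ and $L=3R(M,M)$. These depend only on $\varepsilon$, and $M>2\alpha$. Let $n\ge n_0:=R(L,M)$. Then $G$ contains a clique of size $L$, and hence cycles of all lengths from $3$ to $L$.

Since $\kappa\ge\alpha+1$, the Chvátal–Erdős theorem applies both to $G$ and to $G$ minus a vertex. This gives cycles of lengths $n$ and $n-1$. Any cycle of length at least $L$ can be shortened by exactly $2$: delete an edge, apply Lemma 2 with $(1,M)$ in place of $(b,m)$, and restore the edge. So $G$ also has cycles of all lengths from $L$ to $n$. ∎

## References

[1] J. A. Bondy and M. Simonovits, Cycles of even length in graphs, *J. Combin. Theory Ser. B* 16 (1974), 97–105.

[2] V. Chvátal and P. Erdős, A note on Hamiltonian circuits, *Discrete Math.* 2 (1972), 111–113.

[3] N. Draganić, D. Munhá Correia and B. Sudakov, Chvátal–Erdős condition for pancyclicity, arXiv:2301.10190 (2023).

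[4] N. Draganić, D. Munhá Correia and B. Sudakov, Pancyclicity of Hamiltonian graphs, *J. Eur. Math. Soc.* 28 (2026), 4047–4062.

[5] P. Erdős, Some problems in graph theory, in *Hypergraph Seminar*, Lecture Notes in Math. 411, Springer, 1974, 187–190.

[6] P. Erdős, R. J. Faudree, C. C. Rousseau and R. H. Schelp, On cycle-complete graph Ramsey numbers, *J. Graph Theory* 2 (1978), 53–64.

[7] B. Jackson and O. Ordaz, Chvátal–Erdős conditions for paths and cycles in graphs and digraphs. A survey, *Discrete Math.* 84 (1990), 241–254.

[8] P. Keevash, E. Long and J. Skokan, Cycle-complete Ramsey numbers, *Int. Math. Res. Not.* (2021).

[9] P. Keevash and B. Sudakov, Pancyclicity of Hamiltonian and highly connected graphs, *J. Combin. Theory Ser. B* 100 (2010), 456–467.

[10] S. Letzter, Pancyclicity of highly connected graphs, arXiv:2306.12579 (2023).

[11] Z. Liu, C. Yang and Q. Zeng, Pancyclicity of graphs containing a triangle under the Chvátal–Erdős condition, arXiv:2612.09849 (2026).
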